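\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\avg}[2]{\big\langle #1\big\rangle_{#2}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Classical solutions to the thin film Muskat problem]{Global classical solutions to the thin film Muskat problem in up to three space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The thin film Muskat problem is a degenerate cross-diffusion system for the heights of two fluid layers. Its positive classical solutions are studied on the torus of dimension $N\le3$. For all stably ordered densities and all viscosities, such a solution exists as long as the total height stays away from zero. Thus neither a blow-up of derivatives nor the rupture of a single layer can occur on its own. When the density contrast is small, the total height obeys an approximate minimum principle and the solution is global. The smallness condition involves only the viscosity ratio and the ratio between the largest and the smallest initial total height.
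\end{abstract}

\maketitle

\section{Introduction}

Consider two thin layers of immiscible fluids in a porous medium, the denser one lying below. According to \cite{EMM12,JM14}, the heights $f$ and $g$ of the lower and upper layers solve
\begin{equation}\label{PB}
\left\{\begin{aligned}
\p_tf&=\dv\big(f\,\nabla[(1+R)f+Rg]\big),\\
\p_tg&=\mu R\,\dv\big(g\,\nabla[f+g]\big),
\end{aligned}\right.\qquad (f,g)(0)=(f_0,g_0).
\end{equation}
Here $\mu>0$ is the ratio of the viscosities, and $R>0$ is the density of the upper fluid divided by the difference of the densities. Large values of $R$ are typical of seawater intrusion. The physical dimensions are $N=1$ and $N=2$. We work on the torus $\T^N=\R^N/\mathbb Z^N$ with $N\le 3$.

Weak solutions to \eqref{PB} exist for all times. They were constructed by compactness in \cite{ELM11}, and in \cite{LM13} by viewing \eqref{PB} as a Wasserstein gradient flow. Bounded ones are obtained in \cite{LM22,LM23a} from an infinite family of Liapunov functionals. Much less is known about classical solutions. Smooth positive data generate a unique positive smooth solution on a maximal interval $[0,T_*)$, by Amann's theory \cite{Am93}. Global existence is shown in \cite{EMM12,BGB19} near constant states in one dimension. For large data there are two obstacles. The diffusion matrix is full, so that general theory gives at best partial regularity \cite{BRZ22}. Moreover, no comparison principle prevents a layer from vanishing in finite time, and parabolicity is then lost. This difficulty is pointed out in \cite{LM23b}, where bounded weak solutions are shown to coincide with the classical one up to time $T_*$; see also \cite{GHJ26}.

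Our first result, valid for all parameters, leaves only one way for a solution to break down.

\begin{thm}\label{T1}
Let $N\le3$, $R>0$, $\mu>0$, and let $f_0,g_0\in C^\infty(\T^N)$ be positive. If $T_*<\infty$, then
\[
\inf_{\T^N\times[0,T_*)}(f+g)=0 .
\]
\end{thm}

The second result excludes this last scenario when the density contrast is small.

\begin{thm}\label{T2}
Let $N\le3$, $\mu>0$, and $\Lambda\ge1$. There are positive constants $R_0$, $\beta$, and $C$, depending only on $N$, $\mu$, and $\Lambda$, with the following property. Let $R\ge R_0$ and let $f_0,g_0\in C^\infty(\T^N)$ be positive with
\[
\max(f_0+g_0)\le\Lambda h_0,\qquad h_0:=\min(f_0+g_0).
\]
Then $T_*=\infty$ and, for all $t>0$,
\begin{align*}
(a)\quad&\Big(1-C\,\frac{\ln R}{R}\Big)h_0\le (f+g)(t)\le\Big(1+\frac CR\Big)\max(f_0+g_0),\\
(b)\quad&\|\nabla f(t)\|_5+\|\nabla g(t)\|_5\le CR^\beta\sqrt{h_0/t}.
\end{align*}
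In particular, $f(t)$ and $g(t)$ converge uniformly to their mean values as $t\to\infty$.
\end{thm}

The threshold $R_0$ depends neither on the derivatives of the data nor on the minimum of either layer. The limit $R\to\infty$ is singular, since the ratio of the two eigenvalues of the diffusion matrix tends to zero. The relative entropy argument of \cite{LM23b} is written for no-flux conditions but applies equally on $\T^N$. It shows that the solution in Theorem~\ref{T2} is the only bounded weak solution with these data.

The proofs are organized as follows. In Section~\ref{S2} we replace $(f,g)$ by an amplitude $w$ and an angle $s\in[0,1]$. The amplitude is a Riemann invariant of the diffusion matrix, as in the theory of invariant regions \cite{CCS77}. Its equation is uniformly parabolic even where one layer vanishes, and a power of $w$ is a strict subsolution. In Section~\ref{S3} we deduce that the solution is uniformly continuous as long as $w$ is bounded from below. Using a convex subsolution to find a scale with small energy is an idea from the theory of diagonal systems \cite{HW75,St81}; related arguments for strongly coupled systems are in \cite{Wi92,Tr08}. The degeneracy is handled by intrinsic scaling \cite{DF85,DGV12}. The central estimate is Lemma~\ref{Lgrad} in Section~\ref{S4}. It controls $\nabla s$ in $L^5$ without any lower bound on either layer. This exponent is large enough to give $\nabla w\in L^2_tL^\infty_x$, which in turn keeps both layers positive. In Section~\ref{S5} the same estimate is combined with De Giorgi's method to prove Theorem~\ref{T2}. The classical results that we use are stated in the Appendix.

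We close with what is not proved. We do not know whether both layers can vanish simultaneously for moderate $R$, nor whether $R_0$ can be chosen independent of $\Lambda$. We also make no attempt to compute $R_0$.

\section{A change of unknowns}\label{S2}

Set $u=(u_1,u_2):=((1+R)f,\mu Rg)$ and
\[
b:=\frac1\mu,\qquad c:=\frac{\mu R}{1+R},\qquad \delta:=1-bc=\frac1{1+R}.
\]
With $p_1:=u_1+bu_2$ and $p_2:=cu_1+u_2=cp_1+\delta u_2$, the system reads $\p_tu_i=\dv(u_i\nabla p_i)$, that is,
\begin{equation}\label{sys}
\p_tu=\dv(A(u)\nabla u),\qquad A(u):=\begin{pmatrix}u_1&bu_1\\cu_2&u_2\end{pmatrix}.
\end{equation}
It is invariant under $u\mapsto u(rx,r^2t)$ and $u\mapsto ru(x,rt)$ for $r>0$. Exchanging the components amounts to exchanging $b$ and $c$.

Functions on $\T^N$ are viewed as periodic functions on $\R^N$. We write $Q_r(x,t):=B_r(x)\times(t-r^2,t]$, and $\avg{v}{E}$ is the mean of $v$ over $E$. The notation $X\lesssim Y$ means $X\le CY$, and $X\approx Y$ means $X\lesssim Y\lesssim X$. Constants may depend on $N$, on the bounds $\kappa$ and $M$ in \eqref{kM} below, and on a compact subset of $\{(b,c)\in(0,\infty)^2:bc\le1\}$ containing $(b,c)$. They are thus uniform as $\delta\to0$, except in Sections~\ref{S3} and~\ref{S42}, where $\delta$ is fixed.

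\subsection{Amplitude and angle}

The discriminant $(u_1-u_2)^2+4bcu_1u_2$ of $A(u)$ is positive on $\mathcal K:=[0,\infty)^2\setminus\{0\}$. Hence the eigenvalues $\lambda>\nu$ are smooth on $\mathcal K$, with $\lambda+\nu=u_1+u_2$ and $\lambda\nu=\delta u_1u_2$. Put
\[
y:=1-\frac{u_1}{\lambda}\in[0,1],\qquad \varpi:=b+\frac{\delta y}{c}.
\]
Since $c\varpi=1-\delta u_1/\lambda$, one checks that
\[
(1,\varpi)A(u)=\lambda\,(1,\varpi),\qquad u=\lambda\Big(1-y,\frac{y}{1-\delta+\delta y}\Big).
\]
The second identity shows that $y$ is a smooth coordinate on the set of rays of $\mathcal K$.

Let $\varphi\in C^\infty([0,1])$ solve $\varphi'(s)=-\varpi(\varphi(s),s)$ with $\varphi(1)=0$. Then $\varphi\approx1-s$ and $d:=\varphi-s\varphi'\approx1$. Therefore
\[
u=w\,(\varphi(s),s),\qquad w>0,\quad 0\le s\le1,
\]
defines smooth coordinates on $\mathcal K$, and $w\approx u_1+u_2$. As a function of $s$, $y$ satisfies $y(0)=0$, $y(1)=1$, and $y'\approx1$. We write $\lambda=w\lambda_0(s)$ and introduce the following functions of $s$:
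\[
\theta:=s(1-s),\quad n:=\frac{s\varphi}{\lambda_0},\quad \pi:=c\varphi+s,\quad \sigma:=s(\pi-\lambda_0),\quad k:=\frac{y'}{cd}.
\]
Since $\pi(1)=\lambda_0(1)=1$, we have
\begin{equation}\label{sizes}
\nu=\delta wn(s),\qquad n\approx\theta,\qquad|\sigma|\lesssim\theta,\qquad k\approx1 .
\end{equation}
All these functions depend smoothly on $(b,c)$, up to $\delta=0$.

From now on, $u$ is a positive smooth solution to \eqref{sys}, and $\cL:=\p_t-\dv(\lambda\nabla\,\cdot\,)$.

\begin{lemma}\label{Leq}
There is a smooth function $a_1=a_1(s)$ such that
\begin{align}
\cL w&=-\cM,&\cM&:=\delta kw\,\nabla s\cdot(\nu\nabla s+\sigma\nabla w),\label{eqw}\\
\p_ts&=\nu\Delta s+\nu_s|\nabla s|^2+a_1\nabla w\cdot\nabla s+\cR,&\cR&:=\sigma\Delta w+\frac\sigma w|\nabla w|^2+\delta sk\nu|\nabla s|^2,\label{eqs}
\end{align}
where $\nu_s=\delta wn'(s)$. Moreover,
\begin{equation}\label{flux}
u_2\nabla p_2=u_2\pi\nabla w+w\nu\nabla s .
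\end{equation}
\end{lemma}

\begin{proof}
We have $p_2=w\pi$ and $\pi'=1-c\varpi=\delta\varphi/\lambda_0$, which gives \eqref{flux}. Differentiating with respect to $u$, and using $\varphi''=-\delta y'/c$, we find
\[
Dw=\frac{(1,-\varphi')}{d},\qquad Ds=\frac{(0,1)-sDw}{w}=\frac{(-s,\varphi)}{wd},\qquad D^2w=\delta kw\,Ds\otimes Ds .
\]
Thus $Dw\,A\nabla u=\lambda\nabla w$ and, by \eqref{flux}, $Ds\,A\nabla u=\nu\nabla s+\sigma\nabla w$. Now \eqref{eqw} is the identity $\p_tw=\dv(Dw\,A\nabla u)-D^2w(\nabla u,A\nabla u)$. Finally, $w\p_ts=\p_tu_2-s\p_tw$ gives
\[
\p_ts=\dv(\nu\nabla s+\sigma\nabla w)+\frac1w\Big[\big((\lambda+\nu)\nabla s+\sigma\nabla w\big)\cdot\nabla w+s\cM\Big].
\]
This is \eqref{eqs} with $a_1=\sigma'+\lambda_0+2\delta n+\delta sk\sigma$.
\end{proof}

\subsection{Basic estimates}

Assume that, on the time interval under consideration,
\begin{equation}\label{kM}
0<\kappa\le w\le M .
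\end{equation}
Then $\cL$ is uniformly parabolic. Set $\cD:=|\nabla w|^2+\delta^2\theta|\nabla s|^2$. By \eqref{sizes} and Young's inequality,
\[
|\cM|\lesssim\cD,\qquad \cM\ge C^{-1}\delta^2\theta|\nabla s|^2-C|\nabla w|^2 .
\]
Since $\cL F(w)=-F'(w)\cM-F''(w)\lambda|\nabla w|^2$, we can fix a large exponent $q$ such that
\begin{equation}\label{sub}
\cL w^q\le-C^{-1}\cD,\qquad \cL w^{-q}\le C\delta^2|\nabla s|^2 .
\end{equation}
As \eqref{kM} holds on each compact subinterval of $[0,T_*)$, the first inequality gives
\begin{equation}\label{maxp}
w\le\max w(0)\quad\text{on }[0,T_*).
\end{equation}

We next localize the two Liapunov functionals used in \cite{ELM11,LM13}.

\begin{lemma}\label{Len}
Assume \eqref{kM}.

(i) Let $m\ge0$, and let $\zeta(x)$ be smooth and either compactly supported or exponentially decaying together with its gradient. Let $\bar p(t)$ be either a constant or the mean of $p_1(t)$ with weight $\zeta^2$. Put $P:=p_1-\bar p$ and $E:=cP^2+b\delta(u_2-m)^2$. Then
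\begin{equation}\label{energy}
\frac d{dt}\int E\zeta^2+\frac1C\int\cD\zeta^2\le C\int\big[P^2+u_2(u_2-m)^2\big]|\nabla\zeta|^2 .
\end{equation}

(ii) For all $r>0$ and all $(x,t)$,
\begin{equation}\label{entropy}
\delta\iint_{Q_r(x,t)\cap\{\tau>0\}}|\nabla s|^2\lesssim r^N .
\end{equation}
\end{lemma}

\begin{proof}
(i) Let $P_2:=cP+\delta(u_2-m)$, so that $\nabla P_2=\nabla p_2$. The derivative of $\bar p$ does not contribute, and
\[
\frac12\frac d{dt}\int E\zeta^2=-c\int u_1\nabla p_1\cdot\nabla(P\zeta^2)-b\int u_2\nabla p_2\cdot\nabla(P_2\zeta^2).
\]
By Young's inequality, it suffices to show that $\cD\lesssim u_1|\nabla p_1|^2+u_2|\nabla p_2|^2$. For $|\nabla w|^2$ this follows from $\lambda\nabla w=Dw\,A\nabla u$. For the other term we use
\[
\nabla p_1=(\varphi+bs)\nabla w-\frac{\delta wy}{c}\nabla s,\qquad\nabla p_2=\pi\nabla w+\delta w(1-y)\nabla s,
\]
together with $u_1y^2+u_2(1-y)^2\approx\theta$.

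(ii) Let $H:=cu_1\ln u_1+bu_2\ln u_2$. Since $u_i(1+\ln u_i)$ is bounded,
\[
\frac d{dt}\int H\zeta^2+\int\big(c|\nabla p_1|^2+b\delta|\nabla u_2|^2\big)\zeta^2\lesssim\int\big(|\nabla p_1|+\delta|\nabla u_2|\big)|\zeta\nabla\zeta| .
\]
Take a cut-off function at scale $r$, absorb the gradients, and integrate in time. As $H$ is bounded and $|\nabla s|\lesssim|\nabla p_1|+|\nabla u_2|$, we obtain \eqref{entropy}.
\end{proof}

The second Riemann invariant yields a criterion for positivity.

\begin{lemma}\label{Lpos}
If \eqref{kM} holds on $[0,T)$ and $\int_0^T\|\nabla w\|_\infty^2\,dt<\infty$, then $u_1$ and $u_2$ are bounded from below by a positive constant on $[0,T)$.
\end{lemma}

\begin{proof}
Let $z(w,s)$ be the value at $w=1$ of the solution to $ds/dw=\sigma/(\lambda-\nu)$ passing through $(w,s)$. As $\sigma(0)=\sigma(1)=0$, the function $z$ is smooth on $[\kappa,M]\times[0,1]$, and
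\[
z_s\approx1,\qquad z\approx s,\qquad 1-z\approx1-s,\qquad(\lambda-\nu)z_w+\sigma z_s=0 .
\]
At a spatial critical point of $z(w,s)$ we have $\nabla s=\sigma\nabla w/(\lambda-\nu)$. At such a point, Lemma~\ref{Leq} gives
\[
\p_tw-\nu\Delta w=(\lambda-\nu)\Delta w+O(|\nabla w|^2),\qquad \p_ts-\nu\Delta s=\sigma\Delta w+O(\theta|\nabla w|^2).
\]
The terms in $\Delta w$ cancel in $\p_tz-\nu\Delta z$, and both $z_w$ and $\nu$ are $O(\theta)$. Hence $|\p_tz-\nu\Delta z|\lesssim z(1-z)|\nabla w|^2$ there. Consequently, each of the functions $\min_xz$ and $\min_x(1-z)$ satisfies $X'\ge-C\|\nabla w\|_\infty^2X$ a.e., and Gronwall's lemma concludes the proof.
\end{proof}

\section{Continuity}\label{S3}

In this section $\delta$ is fixed, so that $\cD\approx|\nabla w|^2+|\nabla\Theta(s)|^2$ with $\Theta(s):=\int_0^s\sqrt{\xi(1-\xi)}\,d\xi$.

\begin{prop}\label{Pcont}
If $T<\infty$ and \eqref{kM} holds on $[0,T)$, then $u$ is uniformly continuous on $\T^N\times[0,T)$.
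\end{prop}

By scaling, we assume throughout the section that $M\le1/8$.

\subsection{A scale with small mean oscillation}

\begin{lemma}\label{Lscale}
Given $x_0$ and $\e>0$, there are $r\in(0,\sqrt{T/2})$ and $\bar u\in\mathcal K$ with $\kappa\le w(\bar u)\le M$ such that
\[
\avg{|u(t)-\bar u|^2}{B_{2r}(x_0)}\le\e\qquad\text{for }t\in[T-r^2,T).
\]
\end{lemma}

\begin{proof}
Apply Duhamel's formula to $w^q$ at $(x_0,t)$, and use \eqref{sub} and the lower bound in (L1) from the Appendix. Letting $t\to T$, Fatou's lemma gives
\[
\int_0^T\!\!\int_{\R^N}(T-\tau)^{-N/2}e^{-C|x-x_0|^2/(T-\tau)}\,\cD\,dx\,d\tau<\infty .
\]
Therefore, for each $K\ge1$,
\[
r^{-N}\int_{T-2r^2}^{T-r^2}\!\!\int_{B_{Kr}(x_0)}\cD\longrightarrow0\qquad\text{as }r\to0 .
\]
Now $u$ is a uniformly continuous function of $(w,\Theta(s))$. By Poincar\'e's inequality, there are thus $t_1\in(T-2r^2,T-r^2)$ and $\bar u$ such that $\avg{|u(t_1)-\bar u|^2}{B_{Kr}(x_0)}\to0$ as $r\to0$.

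Take $\zeta^2=\exp(-\sqrt{1+|x-x_0|^2/r^2})$, $m=\bar u_2$, and $\bar p=p_1(\bar u)$ in \eqref{energy}. Then $E\approx|u-\bar u|^2$ and $|\nabla\zeta|\le\zeta/r$. Gronwall's lemma gives, for $t\in[t_1,T)$,
\[
r^{-N}\int|u(t)-\bar u|^2\zeta^2\lesssim r^{-N}\int|u(t_1)-\bar u|^2\zeta^2\lesssim K^N\avg{|u(t_1)-\bar u|^2}{B_{Kr}(x_0)}+e^{-K/2}.
\]
We choose first $K$ large and then $r$ small.
\end{proof}

\subsection{An iteration with two time scales}

Where $u_2$ is of size $h$, it relaxes on the time scale $r^2/h$, whereas $w$ relaxes on the time scale $r^2$. This motivates the next definition. Fix $\gamma:=8/5$ and a point $(x_0,t_0)$, and let $w_r(t)$ be the mean of $w$ over $Q_r(x_0,t)$. For $m\ge0$ and $\eta>0$, put $h:=m+\eta$. We call $(r,m,\eta)$ \emph{admissible} if $u$ is defined on $\cC:=B_r(x_0)\times(t_0-r^2/h,t_0]$ and
\begin{align}
\avg{(m+|u_2-m|)\,|u_2-m|^2}{\cC}&\le h\eta^2,\label{A1}\\
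\avg{|w-w_r(t)|^2}{Q_r(x_0,t)}&\le\eta^{2\gamma}\qquad\text{whenever }Q_r(x_0,t)\subset\cC.\label{A2}
\end{align}

\begin{lemma}\label{Liter}
Let $s_1\in(0,1)$. There are $\alpha,\rho,\eta_*\in(0,1/8)$ and $C_*>0$ with the following property. If $(r,m,\eta)$ is admissible, $\eta\le\eta_*$, and $m\le s_1w_r(t_0)$, then there is $m'\ge0$ such that $(\rho r,m',\rho^\alpha\eta)$ is admissible and
\[
|m'-m|+|w_{\rho r}(t_0)-w_r(t_0)|\le C_*\eta .
\]
\end{lemma}

\begin{proof}
We may take $(x_0,t_0)=(0,0)$ and $r=1$. Note that $h\le1/4$. The constants in Steps~1--3 do not depend on $\alpha$ and $\rho$, which are chosen in Step~4.

\emph{Step 1. Energy estimate.} Cover $(-1/h,0]$ by at most $2/h$ consecutive subintervals of length one, the earliest two possibly overlapping. Let $w^*(t)$ be the mean of $w$ over $B_1\times I$, where $I$ is one of these intervals containing $t$. By \eqref{A2}, the means over two unit cylinders that overlap by half differ by $O(\eta^\gamma)$. Hence
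\begin{equation}\label{wstar}
\avg{|w-w^*|^2}{\cC}\lesssim\eta^{2\gamma},\qquad|w^*(t)-w_1(0)|\lesssim\eta^\gamma/h\le\eta^{\gamma-1}.
\end{equation}
For small $\eta$ we thus have $s^*:=m/w^*\le s_2:=(1+s_1)/2$.

View $p_1=w\varphi(u_2/w)+bu_2$ as a function of $(w,u_2)$. Its derivative in $w$ is bounded, and its derivative in $u_2$ is $\varphi'+b=O(u_2)$. Therefore
\[
|p_1-p_1(w^*,m)|^2\lesssim|w-w^*|^2+(m+|u_2-m|)|u_2-m|^2 .
\]
Let $\zeta$ be a cut-off function for $B_{3/4}$ in $B_1$, and let $\bar p$ be the weighted mean. Since $\eta^{2\gamma}\le h\eta^2$, we obtain $\avg{P^2}{\cC}\lesssim h\eta^2$. By distinguishing $m\ge\eta$ from $m<\eta$, we also deduce from \eqref{A1} that $\avg{|u_2-m|^2}{\cC}\le2\eta^2$. Multiplying \eqref{energy} by a cut-off function in time with derivative $O(h)$, we arrive at
\begin{equation}\label{cacc}
\sup_{-1/(2h)<t\le0}\int_{B_{3/4}}|u_2-m|^2+\int_{-1/(2h)}^0\int_{B_{3/4}}\cD\lesssim\eta^2 .
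\end{equation}

\emph{Step 2. Decay of $w$.} Let $t\in[-1/(4h),0]$, and let $v$ solve $\cL v=-\cM$ in $Q_{1/2}(0,t)$ with zero parabolic boundary values. Then $\cL(w-v)=0$, and $|v|\le M$ by the maximum principle. As $13/8<1+2/N$, the upper bound in (L1) and \eqref{cacc} give $\|v\|_{13/8}\lesssim\|\cM\|_1\lesssim\eta^2$. Hence $\|v\|_2^2\lesssim\eta^{13/4}$. Applying (L3) to $w-v-w_1(t)$, we find for $\rho\le1/4$
\begin{equation}\label{fast}
\avg{|w-w_\rho(t)|^2}{Q_\rho(0,t)}\lesssim\rho^{2\alpha_1}\eta^{2\gamma}+\rho^{-N-2}\eta^{13/4}.
\end{equation}
Observe that $13/4>2\gamma$. By \eqref{A2}, we also have $|w_\rho(0)-w_1(0)|\le\rho^{-(N+2)/2}\eta^\gamma$.

\emph{Step 3. Compactness for $u_2$.} Consider a sequence of solutions and triples satisfying the assumptions, with $\eta\to0$. We drop the index and pass to subsequences freely. In the variables $(x,\tau)=(x,ht)\in U:=B_{3/4}\times(-1/2,0)$, set
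\[
G:=\frac{u_2-m}{\eta},\qquad W:=\frac{w-w^*}{\eta\sqrt h},\qquad Y:=\frac{\Theta(s)-\Theta(s^*)}{\eta\sqrt h},
\]
and
\[
a:=\frac mh,\qquad a':=\frac\eta h=1-a,\qquad\Gamma:=\frac{u_2}h=a+a'G,\qquad V:=(a+a'|G|)^{1/2}|G|.
\]
By \eqref{A1} and \eqref{cacc}, $G$ is bounded in $L^\infty_\tau L^2_x$, while $V$, $\nabla W$, and $\nabla Y$ are bounded in $L^2(U)$. Since $2\gamma>3$, \eqref{wstar} gives $W\to0$ in $L^2(U)$. We may assume that $a$ converges, and that $w^*$ and $s^*$ converge uniformly to constants. Then $w-w^*$ and $s-s^*$ tend to zero in measure.

Since $s^*\le s_2<1$, we have $|\Theta(s)-\Theta(s^*)|\approx(s^*+|s-s^*|)^{1/2}|s-s^*|$. Furthermore, $w^*(s-s^*)=(u_2-m)-s(w-w^*)$. It follows that
\[
|Y|\lesssim V+|W|,\qquad V\lesssim|Y|+|W| .
\]
Thus $Y$ is bounded in $L^2_\tau H^1_x$, and $V$ is bounded in $L^2_\tau L^6_x$. As $V\le|G|+|G|^{3/2}$ is also bounded in $L^\infty_\tau L^{4/3}_x$, it is bounded in $L^{26/9}(U)$ by interpolation. Since $|G|\le1+V$, both $V^2$ and $G^2$ are uniformly integrable.

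The substitution $\xi=(m+\eta\xi')/w^*$ in the integral defining $\Theta$ gives
\[
Y=(w^*)^{-3/2}\int_0^{G-s\sqrt h\,W}\sqrt{(a+a'\xi')(1-\xi)}\,d\xi' .
\]
Hence $Y-k_1\Phi(G)\to0$ in measure, where $k_1\approx1$ is a constant and $\Phi(G):=\int_0^G|a+a'\xi'|^{1/2}d\xi'$ is formed with the limit values of $a$ and $a'$. Now $\Phi$ is a homeomorphism of $\R$, and $\nabla Y$ is bounded in $L^2$. Therefore $G(\cdot+\xi,\cdot)-G$ is small in measure, hence in $L^1_{\rm loc}(U)$, when $\xi$ and $\eta$ are small.

Next, by \eqref{flux},
\[
\p_\tau G=\dv\Big(\sqrt h\,\Gamma\pi\,\nabla W+k_2\sqrt\Gamma\,\nabla Y\Big),\qquad k_2:=\delta w^{3/2}\sqrt{1-s}\;\frac n\theta ,
\]
and this flux is bounded in $L^1(U)$. So each spatial mollification of $G$ is bounded in $W^{1,1}_{\rm loc}(U)$. We conclude that $G$ converges a.e.\ and in $L^2(U)$ to some $\bar G$. Then $\nabla Y\rightharpoonup k_1\nabla\Phi(\bar G)$ and $\nabla W\rightharpoonup0$ in $L^2(U)$, while their coefficients in the flux converge strongly in $L^2(U)$. The limit solves
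\[
\p_\tau\bar G=k_3\dv\big(\sqrt{\bar\Gamma}\,\nabla\Phi(\bar G)\big),\qquad\bar\Gamma:=a+a'\bar G\ge0,
\]
with a constant $k_3\approx1$. By Lemma~\ref{Lpme}, there are $C_0\ge1$ and $\alpha_0\in(0,1)$, independent of the sequence, such that on $B_{1/4}\times(-1/16,0]$
\begin{equation}\label{hol}
|\bar G|\le C_0,\qquad|\bar G(x,\tau)-\bar G(0,0)|\le C_0(|x|+|\tau|^{1/2})^{\alpha_0}.
\end{equation}

\emph{Step 4. Conclusion.} Put $C_*:=C_0+2$ and fix $\alpha<\min\{1/8,\alpha_0/2,\alpha_1/\gamma\}$. Let $\rho$ be small, and suppose that no $\eta_*$ exists. We apply Step~3 to a sequence of counterexamples and define
\[
m':=\max\{m+\eta\bar G(0,0),0\},\qquad h':=m'+\rho^\alpha\eta .
\]
Since $\bar\Gamma(0,0)\ge0$, we have $(m'-m)/\eta\to\bar G(0,0)$ and $h'/h\to\bar h:=\bar\Gamma(0,0)+a'\rho^\alpha$. Either $a'\ge1/(2C_0+2)$, or $\bar\Gamma(0,0)\ge1/2$. In both cases $\bar h\ge\rho^\alpha/(2C_0+2)$.

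In the variables $(x,\tau)$, the new cylinder converges to $\cC':=B_\rho\times(-\rho^2/\bar h,0]$, whose length is $O(\rho^{2-\alpha})$. Thus, if $\rho$ is small enough in terms of $C_0$, $\alpha_0$, and $\alpha$, this length is less than $1/16$, and \eqref{hol} gives $|\bar G-\bar G(0,0)|\le\rho^\alpha/2$ on $\cC'$. By uniform integrability, the ratio of the two sides of \eqref{A1} for the new triple converges to
\[
\frac1{\bar h\rho^{2\alpha}}\avg{\big(\bar\Gamma(0,0)+a'|\bar G-\bar G(0,0)|\big)|\bar G-\bar G(0,0)|^2}{\cC'}\le\frac14 .
\]
We also take $\rho$ so small that the first term on the right of \eqref{fast}, with its constant, is at most $(\rho^\alpha\eta)^{2\gamma}/2$. Then the new triple satisfies \eqref{A1} and \eqref{A2} far enough along the sequence. The bound on the increments holds as well, by \eqref{hol} and Step~2. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pcont}]
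There is $s_0<1$ such that $s\le s_0$ whenever $u_1\ge u_2$. Let $s_1:=(1+s_0)/2$ and fix a small $\eta_0>0$. Given $x_0$, apply Lemma~\ref{Lscale} with $\e$ much smaller than $\eta_0^{4+N/2}$. After exchanging the components if necessary, we may assume that $\bar u_1\ge\bar u_2$. This exchange only multiplies $w$ by a constant, and we may have scaled $u$ so that $M\le1/8$ for both labellings.

At every point $(x_1,t_1)\in B_r(x_0)\times(T-r^2/2,T)$, the triple $(r_0,\bar u_2,\eta_0)$ with $r_0:=r\sqrt{\eta_0/2}$ is then admissible, and $|w_{r_0}(t_1)-w(\bar u)|\le\eta_0$. We iterate Lemma~\ref{Liter}. The increments sum to $O(\eta_0)$, so that the condition $m\le s_1w_r(t_1)$ persists if $\eta_0$ is small. The cylinders shrink to $(x_1,t_1)$, where $u$ is continuous. Hence
\[
|u_2(x_1,t_1)-\bar u_2|+|w(x_1,t_1)-w(\bar u)|\lesssim\eta_0 .
\]
Since $\eta_0$ is arbitrarily small and $\T^N$ is compact, $u$ extends continuously to $t=T$.
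\end{proof}

\section{A gradient estimate}\label{S4}

\subsection{The estimate}

Constants are again uniform in $\delta$.

\begin{lemma}\label{Lgrad}
Assume \eqref{kM}. Let $\psi(x,t)\ge0$ be smooth and compactly supported in $x$, or let $\psi=1$ and integrate over $\T^N$. For each $\e>0$,
\begin{multline}\label{grad}
\frac15\frac d{dt}\int|\nabla s|^5\psi^7+\frac\delta C\int\theta|\nabla s|^3|D^2s|^2\psi^7\\
\le\delta\int\Big(\frac23wn''(s)+C\delta^2+\e\Big)|\nabla s|^7\psi^7+C_\e\delta\int\mathcal I,
\end{multline}
where
\[
\mathcal I:=\big(\delta^{-7}|\nabla w|^7+\delta^{-7/2}|D^2w|^{7/2}\big)\psi^7+|\nabla\psi|^7+\delta^{-7/2}|\psi\,\p_t\psi|^{7/2}.
\]
\end{lemma}

\begin{proof}
Write $\zeta:=\psi^7$, $\xi:=\nabla s$, $S:=D^2s$, and $\mathbf e:=\xi/|\xi|$. Let $S_{\mathbf{ee}}:=\mathbf e\cdot S\mathbf e$ and $V:=|\xi|^3\xi$. The field $V$ is of class $C^1$, and all terms containing $\mathbf e$ vanish where $\xi=0$. On $\{\psi>0\}$, set
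\[
L:=\frac{|\nabla w|}\delta+\Big(\frac{|D^2w|}\delta\Big)^{1/2}+\frac{|\nabla\psi|}\psi+\Big(\frac{|\p_t\psi|}{\delta\psi}\Big)^{1/2},
\]
so that $\zeta L^7\lesssim\mathcal I$. We write $X\equiv Y$ when
\[
|X-Y|\lesssim\delta\int\zeta\Big[\theta|\xi|^3|S|\big(L^2+L|\xi|+\delta|\xi|^2\big)+|\xi|^6L+|\xi|^4L^3\Big].
\]
By Young's inequality, this error is bounded by an arbitrarily small multiple of $\delta\int\zeta\theta|\xi|^3|S|^2$, plus $\delta\int\zeta[(C\delta^2+\e)|\xi|^7+C_\e L^7]$. It is thus compatible with \eqref{grad}. We have
\[
\frac15\frac d{dt}\int|\xi|^5\zeta\equiv\int\zeta V\cdot\nabla\p_ts,
\]
and we insert the terms of \eqref{eqs} one at a time.

Since $|\cR|\lesssim\delta\theta(L^2+\delta|\xi|^2)$ and $|\dv V|\lesssim|\xi|^3|S|$, an integration by parts gives $\int\zeta V\cdot\nabla\cR\equiv0$. Next,
\[
V\cdot\nabla(a_1\nabla w\cdot\xi)=\tfrac15a_1\nabla w\cdot\nabla|\xi|^5+O\big(|\xi|^5|D^2w|+|\xi|^6|\nabla w|\big).
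\]
After integrating the first term by parts, this contribution is also $\equiv0$.

There remains $I:=\int\zeta V\cdot\nabla(\nu\Delta s+\nu_s|\xi|^2)$. Here $\nabla\nu=\nu_s\xi+\nu_w\nabla w$, with $|\nu_w\nabla w|\lesssim\delta\theta L$ and $|\nu_{sw}\nabla w|\lesssim\delta L$. Put
\[
X:=\int\zeta\nu_s|\xi|^5\Delta s,\qquad Y:=\int\zeta\nu_s|\xi|^5S_{\mathbf{ee}},\qquad Z:=\int\zeta\nu_{ss}|\xi|^7 .
\]
Integrating $\zeta\nu V\cdot\nabla\Delta s=\zeta\nu V\cdot\dv S$ by parts, we obtain
\begin{equation}\label{I1}
I\equiv-\int\zeta\nu|\xi|^3\big(|S|^2+3|S\mathbf e|^2\big)+X+Y+Z .
\end{equation}
The terms $X$ and $Y$ lack the factor $\theta$, so they cannot be absorbed directly. We remove them by two identities. Testing $\dv(|\xi|^5\xi)=|\xi|^5(\Delta s+5S_{\mathbf{ee}})$ with $\zeta\nu_s$ gives
\[
X+5Y\equiv-Z .
\]
Next, the field $\mathbf F:=|\xi|^3(\Delta s\,\xi-S\xi)$ satisfies $\xi\cdot\mathbf F=|\xi|^5(\Delta s-S_{\mathbf{ee}})$ and
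\[
\dv\mathbf F=|\xi|^3\big[(\Delta s)^2-|S|^2+3S_{\mathbf{ee}}\Delta s-3|S\mathbf e|^2\big].
\]
Testing this with $\zeta\nu$ gives
\[
X-Y\equiv-\int\zeta\nu\dv\mathbf F .
\]
Since $X+Y=\frac23(X-Y)+\frac13(X+5Y)$, formula \eqref{I1} becomes
\[
I\equiv\frac23Z-\int\zeta\nu|\xi|^3\,\mathcal Q,\qquad\mathcal Q:=\frac13|S|^2+|S\mathbf e|^2+\frac23(\Delta s)^2+2S_{\mathbf{ee}}\Delta s .
\]
Let $t_1:=S_{\mathbf{ee}}$ and $t_2:=\Delta s-t_1$. As $N\le3$, we have $|S|^2\ge t_1^2+t_2^2/2$. Also $|S\mathbf e|^2\ge t_1^2$. Therefore
\[
\mathcal Q-\frac{|S|^2}{50}\ge\Big(4-\frac1{50}\Big)t_1^2+\frac{10}3t_1t_2+\Big(\frac56-\frac1{100}\Big)t_2^2\ge0 .
\]
Recalling that $\nu\approx\delta\theta$ and $\nu_{ss}=\delta wn''$, we obtain \eqref{grad}.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}\label{S42}

Suppose that $T:=T_*<\infty$ and $\inf(f+g)>0$. By \eqref{maxp}, the bounds \eqref{kM} hold on $[0,T)$. By Proposition~\ref{Pcont}, $w$ and $s$ are uniformly continuous. Constants may now depend on $\delta$, $T$, and the solution, but not on $t<T$.

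Given $\eta\in(0,1/8)$, there are spatial mollifications $\tilde w$ and $\tilde s$, at a scale independent of $t$, which lie uniformly within $\eta$ of $w$ and $s$. The Gagliardo--Nirenberg inequality $\|\nabla v\|_7^2\lesssim\|v\|_\infty\|D^2v\|_{7/2}$, applied to $v=w-\tilde w$, gives
\begin{equation}\label{GNw}
\int|\nabla w|^7\le C\eta\int|D^2w|^{7/2}+C_\eta .
\end{equation}

For $s$ we need a weighted version. Let $\chi$ be the continuous function equal to $0$ on $[0,2\eta]$, equal to $1$ on $[1-2\eta,1]$, and affine in between. Put $v:=s-\chi(\tilde s)$. Then $|v|\le3\eta$. Moreover, $v=s$ where $s\le\eta$, and $v=s-1$ where $s\ge1-\eta$. Hence $|v|\lesssim\sqrt{\eta\theta}$, and
\begin{align*}
\int|\nabla s|^7&=-\int v\,\dv(|\nabla s|^5\nabla s)+\int|\nabla s|^5\nabla s\cdot\nabla\chi(\tilde s)\\
&\le C\sqrt\eta\int\sqrt\theta\,|\nabla s|^5|D^2s|+C_\eta\int|\nabla s|^6 .
\end{align*}
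By Young's inequality,
\begin{equation}\label{GNs}
\int|\nabla s|^7\le C\eta\int\theta|\nabla s|^3|D^2s|^2+C_\eta .
\end{equation}

According to \eqref{eqw}, $|\p_tw-\lambda\Delta w|\lesssim|\nabla w|^2+|\nabla s|^2$, and $\lambda$ is uniformly continuous. So (L4) and \eqref{GNw} with $\eta$ small give
\begin{equation}\label{CZ}
\int_0^t\!\!\int\big(|\p_tw|^{7/2}+|D^2w|^{7/2}+|\nabla w|^7\big)\lesssim1+\int_0^t\!\!\int|\nabla s|^7 .
\end{equation}
We integrate \eqref{grad} with $\psi=1$ and use \eqref{CZ} to find
\[
\int|\nabla s(t)|^5+\int_0^t\!\!\int\theta|\nabla s|^3|D^2s|^2\lesssim1+\int_0^t\!\!\int|\nabla s|^7 .
\]
By \eqref{GNs} with $\eta$ small, the last integral can be absorbed. Thus both sides remain bounded as $t\to T$, and so do both sides of \eqref{CZ}.

Consequently, $\nabla s\in L^\infty(0,T;L^5)$ and $w\in W^{2,1}_{7/2}(\T^N\times(0,T))$. Since $N\le3$, this implies
\[
\nabla w\in L^\infty(0,T;L^7)\cap L^{7/2}(0,T;L^\infty).
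\]
By Lemma~\ref{Lpos}, $u$ stays in a compact subset of $(0,\infty)^2$. It is also bounded in $W^{1,5}(\T^N)$. This contradicts the continuation criterion (L5).\qed

\section{Small density contrast}\label{S5}

We now prove Theorem~\ref{T2}. Here $b=1/\mu$ is fixed and $\delta$ is small. Then $\varphi=b(1-s)+O(\delta)$, so that
\begin{equation}\label{height}
w=\mu p_1\,(1+O(\delta))=\mu R\,(f+g)\,(1+O(\delta)).
\end{equation}
After scaling, $\min w(0)=1$, and $w\le M:=2\Lambda$ by \eqref{maxp}. We take $\kappa:=1/2$. All constants below depend only on $N$, $\mu$, and $\Lambda$.

At $\delta=0$ we have $\lambda_0=\varphi+s$, and therefore
\[
n(s)=\frac{bs(1-s)}{b+(1-b)s},\qquad n''(s)=-\frac{2b^2}{(b+(1-b)s)^3}<0 .
\]
Hence $n''\le-1/C$ for small $\delta$. As long as $w\ge1/2$, Lemma~\ref{Lgrad} thus yields
\begin{equation}\label{grad2}
\frac d{dt}\int|\nabla s|^5\psi^7+\frac\delta C\int|\nabla s|^7\psi^7\le C\delta\int\mathcal I .
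\end{equation}
No smallness of the oscillation of $s$ is needed for this inequality.

\subsection{The bootstrap assumption}

Let $\alpha\in(0,1)$ be the exponent in \eqref{osc} below. It depends only on the constants in \eqref{sub} and on the ellipticity of $\cL$. Put $\beta:=1+1/\alpha$ and $\ell=\ell(t):=\delta^\beta\sqrt t$, and define
\[
\cN(t):=\sup_x\ \ell^{5-N}\bigg[\int_{B_\ell(x)}\big(|\nabla w(t)|^5+|\nabla s(t)|^5\big)+\delta\iint_{Q_\ell(x,t)}|\nabla s|^7\bigg].
\]
This function is continuous on $(0,T_*)$ and tends to zero as $t\to0$. We assume that
\begin{equation}\label{boot}
w\ge1/2\quad\text{and}\quad\cN\le1\quad\text{on }(0,T_1]
\end{equation}
for some $T_1<T_*$, and improve both bounds when $\delta$ is small. Below, $t\in(0,T_1]$. We often use that $\ell(\tau)\approx\ell(t)$ for $\tau\in[t/4,t]$.

\subsection{Estimates for the amplitude}

\begin{lemma}\label{Lamp}
Assume \eqref{boot}. Then, for small $\delta$,
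\begin{equation}\label{low}
w\ge1-C\delta|\ln\delta| .
\end{equation}
Moreover, for every $(x,t)$, after the parabolic rescaling that turns $\ell(t)$ into $1$,
\begin{equation}\label{W2p}
\|D^2w\|_{L^{7/2}(Q_1(x,t))}+\sup_{t-1<\tau\le t}\|\nabla w(\tau)\|_{L^7(B_1(x))}\lesssim\delta^{1+\alpha/5}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1. The potential of the source.} Let $\mathcal G$ be the fundamental solution of $\cL$, and set
\[
\cP(t,r):=\sup_x\int_{\max\{t-r^2,0\}}^t\int_{\R^N}\mathcal G(x,t;x',\tau)\,\delta^2|\nabla s|^2\,dx'\,d\tau .
\]
By (L1), the times with $\rho^2/4<t-\tau\le\rho^2$ contribute at most
\[
C\sup_{x'}\rho^{-N}\iint_{Q_\rho(x',t)\cap\{\tau>0\}}\delta^2|\nabla s|^2 .
\]
This is always $O(\delta)$, by \eqref{entropy}. By \eqref{boot} and H\"older's inequality, it is $O(\delta^2(\rho/\ell)^2)$ for $\ell\le\rho\le\sqrt{t/2}$, and $O(\delta^2(\rho/\ell)^{2-2N/5})$ for $\rho\le\ell$. There are $O(|\ln\delta|)$ dyadic scales between $\ell$ and $\sqrt t$. Summing over dyadic $\rho$ gives
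\begin{equation}\label{pot}
\begin{aligned}
\cP(t,r)&\lesssim\delta|\ln\delta|&&\text{for all }r>0,\\
\cP(t,r)&\lesssim\delta^2(r/\ell)^2&&\text{for }\ell\le r\le\sqrt{t/2}.
\end{aligned}
\end{equation}
By \eqref{sub} and Duhamel's formula, $w^{-q}(t)\le1+C\cP(t,\sqrt t)$. This proves \eqref{low}.

\emph{Step 2. Decay of the oscillation.} For $r\le\sqrt{t/2}$, let $w_+$ and $w_-$ be the supremum and the infimum of $w$ over $Q_r(x,t)$. Put $\omega(r):=w_+-w_-$ and $\cP^*(r):=\sup_{t-r^2\le\tau\le t}\cP(\tau,r)$. Let $v$ solve $\cL v=\delta^2|\nabla s|^2$ on $\R^N$ with $v(t-r^2)=0$, so that $0\le v\le\cP^*(r)$ up to time $t$. By \eqref{sub}, the functions
\[
w_+^q-w^q\qquad\text{and}\qquad w_-^{-q}-w^{-q}+Cv
\]
are nonnegative supersolutions in $Q_r(x,t)$. One of them is at least $\omega(r)/C$ on half of the subcylinder appearing in (L2). Hence
\[
\omega(r/4)\le(1-1/C)\,\omega(r)+C\cP^*(r).
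\]
By iteration, there is $\alpha\in(0,1)$ such that
\begin{equation}\label{osc}
\omega(r_1)\lesssim(r_1/r_2)^\alpha\omega(r_2)+\cP^*(r_2),\qquad r_1\le r_2\le\sqrt{t/2}.
\end{equation}
Take first $(r_1,r_2)=(\delta^{-1/4}\ell,\sqrt{t/2})$. Since $\alpha(\beta-1/4)\ge1$, the first bound in \eqref{pot} gives $\omega(\delta^{-1/4}\ell)\lesssim\delta|\ln\delta|$. Take next $(r_1,r_2)=(2\ell,\delta^{-1/4}\ell)$ and use the second bound in \eqref{pot}. We obtain
\begin{equation}\label{osc2}
\omega(2\ell)\lesssim\delta^{1+\alpha/4}|\ln\delta|+\delta^{3/2}\lesssim\delta^{1+\alpha/5}.
\end{equation}

\emph{Step 3. Second derivatives.} Rescale so that $\ell(t)=1$, and write \eqref{eqw} as
\[
\p_tw-\lambda\Delta w-\mathbf b\cdot\nabla w=-\delta kw\nu|\nabla s|^2,\qquad\mathbf b:=\nabla\lambda-\delta kw\sigma\nabla s .
\]
By \eqref{boot}, $\nabla u$ and $\mathbf b$ are bounded in $L^\infty_tL^5_x(Q_3(x,t))$. Thus $u$ is uniformly H\"older continuous in space on $Q_2(x,t)$, and then also in time, by \eqref{sys} and a spatial mollification. The same holds for $\lambda$. The drift is of lower order, because
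\[
\|\mathbf b\cdot\nabla v\|_{7/2}\le\|\mathbf b\|_5\|\nabla v\|_{35/3}\le\e\|D^2v\|_{7/2}+C_\e\|v\|_{7/2}
\]
for $v$ supported in $B_2(x)$. By \eqref{boot} again, the right-hand side of the equation is $O(\delta^{2-2/7})$ in $L^{7/2}(Q_2(x,t))$. The interior estimate in (L4) and \eqref{osc2} now give
\[
\|w-w(x,t)\|_{W^{2,1}_{7/2}(Q_1(x,t))}\lesssim\delta^{1+\alpha/5}+\delta^{12/7}.
\]
This implies \eqref{W2p}, by the embedding stated in (L4).
\end{proof}

\subsection{Closing the bootstrap}

Fix $(x,t)$ and rescale so that $\ell(t)=1$; then $t=\delta^{-2\beta}$. Let $K\ge1$, and let $\delta$ be so small that $2K^2/\delta\le t/2$. Choose $0\le\psi\le1$ vanishing outside $B_{2K}(x)\times(t-2K^2/\delta,t]$ and equal to $1$ on $Q_1(x,t)$, with $|\nabla\psi|\lesssim1/K$ and $|\p_t\psi|\lesssim\delta/K^2$. Its support is covered by $O(K^{N+2}/\delta)$ cylinders $Q_{\ell(\tau)}(x',\tau)$ with $\tau\in[t/2,t]$. Applying \eqref{W2p} on each of them, we find
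\[
\delta\iint\mathcal I\lesssim K^{N+2}\big(\delta^{7\alpha/10}+K^{-7}\big).
\]
We integrate \eqref{grad2} in time and bound $\nabla w(t)$ by \eqref{W2p}. This gives
\[
\cN(t)\le C\big(K^{N-5}+K^{N+2}\delta^{7\alpha/10}+\delta^5\big),
\]
with $C$ independent of $K$ and $\delta$. Choose first $K$ large and then $\delta$ small. We obtain $\cN\le1/2$ and, by \eqref{low}, $w\ge3/4$ on $(0,T_1]$.

By continuity, \eqref{boot} holds on all of $(0,T_*)$, and Theorem~\ref{T1} shows that $T_*=\infty$. Assertion $(a)$ follows from \eqref{maxp}, \eqref{height}, and \eqref{low}. Finally, $\cN\le1$ implies $\|\nabla u(t)\|_{L^5(\T^N)}\lesssim1/\ell(t)$. For $\ell\lesssim1$ this follows by covering $\T^N$ with $O(\ell^{-N})$ balls of radius $\ell$. For large $\ell$ it follows because $B_\ell$ contains at least $\ell^N/C$ period cells. Undoing the scaling gives $(b)$. Uniform convergence to the mean values follows from $(b)$, Morrey's inequality, and the conservation of mass.\qed

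\appendix
\section{Some classical results}

Let $\cL=\p_t-\dv(\lambda\nabla\,\cdot\,)$, where $\lambda$ is measurable and lies between two positive constants. The constants in (L1)--(L3) depend only on these bounds and on $N$.

\smallskip
\noindent(L1) \cite{Ar68} The fundamental solution satisfies
\[
C^{-1}(t-\tau)^{-N/2}e^{-C|x-x'|^2/(t-\tau)}\le\mathcal G(x,t;x',\tau)\le C(t-\tau)^{-N/2}e^{-|x-x'|^2/(C(t-\tau))},
\]
and it dominates the Dirichlet Green function of any cylinder.

\smallskip
\noindent(L2) \cite[Chapter~VI]{Li96} Let $v\ge0$ satisfy $\cL v\ge0$ in $Q_r(x,t)$. If $v\ge1$ on at least half of $B_{r/2}(x)\times(t-3r^2/4,t-r^2/2)$, then $v\ge1/C$ in $Q_{r/4}(x,t)$.

\smallskip
\noindent(L3) \cite[Chapter~III]{LSU68} There is $\alpha_1\in(0,1)$ such that every weak solution to $\cL v=0$ in $Q_r$ satisfies, for $\rho\le r/2$,
\[
\sup_{Q_{r/2}}|v|+(r/\rho)^{\alpha_1}\operatorname*{osc}_{Q_\rho}v\le C\,\avg{v^2}{Q_r}^{1/2}.
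\]

\smallskip
\noindent(L4) \cite[Chapters~II and~IV]{LSU68} Let $\lambda$ be uniformly continuous, $1<p<\infty$, and $\p_tv-\lambda\Delta v=F$. Then
\[
\|v\|_{W^{2,1}_p(Q_1)}\le C\big(\|F\|_{L^p(Q_2)}+\|v\|_{L^p(Q_2)}\big).
\]
On $\T^N\times(0,t)$ with $t\le T$, the $W^{2,1}_p$-norm of $v$ is at most $C(\|F\|_p+\|v(0)\|_{C^2})$. Here $C$ also depends on $p$, on the modulus of continuity of $\lambda$, and in the second case on $T$. For $N\le3$, the $W^{2,1}_{7/2}$-norm of $v$ controls $\nabla v$ in $L^\infty_tL^7_x$ and in $L^{7/2}_tL^\infty_x$.

\smallskip
\noindent(L5) \cite[Sections~14 and~15]{Am93} The system \eqref{sys} is normally elliptic in $(0,\infty)^2$. Hence, if its maximal positive smooth solution stays in a compact subset of $(0,\infty)^2$ and is bounded in $W^{1,p}(\T^N)$ for some $p>N$ with $p\ge2$, then $T_*=\infty$.

\smallskip
The last lemma was used in Step~3 of the proof of Lemma~\ref{Liter}, from which we keep the notation $U$ and $\Phi$.

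\begin{lemma}\label{Lpme}
Let $a,a'\ge0$ with $a+a'=1$, and let $1/C_1\le k_3\le C_1$. Assume that
\[
\Gamma:=a+a'G\ge0,\qquad\|G\|_{L^\infty_\tau L^2_x(U)}+\|\Gamma\|_{L^3(U)}\le C_1,\qquad\Phi(G)\in L^2_\tau H^1_x(U),
\]
and that $\p_\tau G=k_3\dv(\sqrt\Gamma\,\nabla\Phi(G))$ in the sense of distributions in $U$. Then $G$ satisfies \eqref{hol}, with $C_0$ and $\alpha_0$ depending only on $N$ and $C_1$.
\end{lemma}

\begin{proof}
If $a'>0$, then $\Gamma$ is a nonnegative weak solution to the porous medium equation $\p_\tau\Gamma=(k_3/2)\Delta\Gamma^2$. It is continuous by \cite{DK93}. The local bounds and H\"older estimates of \cite{DF85,DGV12} control a H\"older norm of $\Gamma$ on $U':=B_{1/2}\times(-1/4,0)$ in terms of $N$ and $C_1$. This proves the claim when $a'\ge a_*$, for any fixed $a_*>0$.

If $a'<a_*$ and $a_*$ is small, the H\"older bound and $\|\Gamma-1\|_2\le C_1a'$ imply $1/2\le\Gamma\le2$ in $U'$. This also holds when $a'=0$. Then $G$ is a weak solution to the uniformly parabolic equation $\p_\tau G=k_3\dv(\Gamma\nabla G)$ in $U'$, and (L3) applies.
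\end{proof}

\begin{thebibliography}{99}

\bibitem{Am93} H.~Amann, Nonhomogeneous linear and quasilinear elliptic and parabolic boundary value problems, in \emph{Function spaces, differential operators and nonlinear analysis}, Teubner-Texte Math. 133, 1993, 9--126.

\bibitem{Ar68} D.~G.~Aronson, Non-negative solutions of linear parabolic equations, \emph{Ann. Scuola Norm. Sup. Pisa} 22 (1968), 607--694.

\bibitem{BRZ22} M.~Braukhoff, C.~Raithel, and N.~Zamponi, Partial H\"older regularity for solutions of a class of cross-diffusion systems with entropy structure, \emph{J. Math. Pures Appl.} 166 (2022), 30--69.

\bibitem{BGB19} G.~Bruell and R.~Granero-Belinch\'on, On the thin film Muskat and the thin film Stokes equations, \emph{J. Math. Fluid Mech.} 21 (2019); arXiv:1802.05509.

\bibitem{CCS77} K.~N.~Chueh, C.~C.~Conley, and J.~A.~Smoller, Positively invariant regions for systems of nonlinear diffusion equations, \emph{Indiana Univ. Math. J.} 26 (1977), 373--392.

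\bibitem{DK93} B.~E.~J.~Dahlberg and C.~E.~Kenig, Weak solutions of the porous medium equation, \emph{Trans. Amer. Math. Soc.} 336 (1993), 711--725.

\bibitem{DF85} E.~DiBenedetto and A.~Friedman, H\"older estimates for nonlinear degenerate parabolic systems, \emph{J. Reine Angew. Math.} 357 (1985), 1--22.

\bibitem{DGV12} E.~DiBenedetto, U.~Gianazza, and V.~Vespri, \emph{Harnack's inequality for degenerate and singular parabolic equations}, Springer, 2012.

\bibitem{ELM11} J.~Escher, Ph.~Lauren\c cot, and B.-V.~Matioc, Existence and stability of weak solutions for a degenerate parabolic system modelling two-phase flows in porous media, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 28 (2011), 583--598.

\bibitem{EMM12} J.~Escher, A.-V.~Matioc, and B.-V.~Matioc, Modelling and analysis of the Muskat problem for thin fluid layers, \emph{J. Math. Fluid Mech.} 14 (2012), 267--277.

\bibitem{GHJ26} N.~Geltner, M.~Heitzinger, and A.~J\"ungel, Improved weak-strong uniqueness for general cross-diffusion systems, arXiv:2608.11982.

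\bibitem{HW75} S.~Hildebrandt and K.-O.~Widman, Some regularity results for quasilinear elliptic systems of second order, \emph{Math. Z.} 142 (1975), 67--86.

\bibitem{JM14} M.~Jazar and R.~Monneau, Derivation of seawater intrusion models by formal asymptotics, \emph{SIAM J. Appl. Math.} 74 (2014), 1152--1173.

\bibitem{LSU68} O.~A.~Lady\v zenskaja, V.~A.~Solonnikov, and N.~N.~Ural'ceva, \emph{Linear and quasilinear equations of parabolic type}, Amer. Math. Soc., 1968.

\bibitem{LM13} Ph.~Lauren\c cot and B.-V.~Matioc, A gradient flow approach to a thin film approximation of the Muskat problem, \emph{Calc. Var. Partial Differential Equations} 47 (2013), 319--341.

\bibitem{LM22} Ph.~Lauren\c cot and B.-V.~Matioc, Bounded weak solutions to the thin film Muskat problem via an infinite family of Liapunov functionals, \emph{Trans. Amer. Math. Soc.} 375 (2022), 5963--5986.

\bibitem{LM23a} Ph.~Lauren\c cot and B.-V.~Matioc, Bounded weak solutions to a class of degenerate cross-diffusion systems, \emph{Ann. H. Lebesgue} 6 (2023); arXiv:2201.06479.

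\bibitem{LM23b} Ph.~Lauren\c cot and B.-V.~Matioc, Weak-strong uniqueness for a class of degenerate parabolic cross-diffusion systems, arXiv:2207.00361.

\bibitem{Li96} G.~M.~Lieberman, \emph{Second order parabolic differential equations}, World Scientific, 1996.

\bibitem{St81} M.~Struwe, On the H\"older continuity of bounded weak solutions of quasilinear parabolic systems, \emph{Manuscripta Math.} 35 (1981), 125--145.

\bibitem{Tr08} M.~Trokhimtchouk, Everywhere regularity of certain types of parabolic systems, arXiv:0810.2577.

\bibitem{Wi92} M.~Wiegner, Global solutions to a class of strongly coupled parabolic systems, \emph{Math. Ann.} 292 (1992), 711--727.

\end{thebibliography}

\end{document}
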